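# Elastic Founder Graphs Indexed for Optimal Alignment

Claude

*Autonomous unpublished manuscript*

## Abstract

Pangenome graphs are indexed in order to align reads, but the guarantees of graph indexes concern exact matches. For edit distance, the best known bound is the product of the read length $m$ and the graph size $|G|$, even on graphs designed to be indexable. We break this bound for the semi-repeat-free *Elastic Founder Graphs* (EFGs) of Equi et al. and Rizzo et al.

For an EFG of height $H$, total label length $N$, and maximum label length $L$, we give an index of $O(NH)$ words that always returns an optimal alignment. If the edit distance $k$ is below $m/(15L)$, a query takes $O(m+k^2LH(L+H))$ time, independently of $N$. If the errors of a read of length $\Omega(L\log N)$ fall at random positions, at a rate of at most $c/L$ for a small constant $c$, the expected time is $O(mH^2)$. The graph, the path, and the contents of the errors may all be adversarial. On every read the time is $O(m+(N+m)kH(k+H))$.

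On de Bruijn graphs of order $K$, the same method takes $O(m+kK|G|)$ time, and $O(m)$ expected time at error rate $c/K^2$. Finally, indexability alone is not enough: under the Strong Exponential Time Hypothesis, a constant number of edits already requires nearly quadratic time on general repeat-free EFGs and on Wheeler graphs.

**Keywords** sequence-to-graph alignment, edit distance, founder graph, de Bruijn graph, Wheeler graph

## 1 Introduction

The main use of a pangenome graph is read alignment: given a string $Q$ of length $m$, find a string spelled by the graph $G$ at minimum edit distance from $Q$. Dynamic programming does this in $O(m|G|)$ time [15]. Under the Orthogonal Vectors Hypothesis (OVH), this is essentially optimal even for exact matching [4], and even after polynomial-time indexing [5].

These lower bounds motivated graph classes that can be indexed, such as Wheeler graphs [7] and semi-repeat-free EFGs [6]. Rizzo, Equi, Norri, and Mäkinen [18] index the latter in $O(NH)$ words for linear-time exact matching. They also show how to build them from a multiple sequence alignment while keeping the labels short or the blocks low.

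Reads contain errors, however, and to our knowledge $O(m|G|)$ remains the best bound for optimal alignment on these classes, apart from backtracking in $m^{O(k)}$ time. On EFGs, exact matching has been used to find maximal exact matches [16] and to drive a seed-chain-extend aligner [17], with no guarantee of optimality. On de Bruijn graphs, matching with an unbounded number of mismatches is conditionally quadratic [9]. Exact aligners based on A* search [10, 11] are fast in experiments, but have no comparable proved bound. Near-linear time has been proved when the reference is a single *random* string [8, 19].

In this paper, we determine when an index for exact matching also yields fast optimal alignment.

- In Section 3 we reduce the alignment of a read, in any graph, to the alignment of short substrings around its errors. The reduction rests on an inclusion–exclusion identity for the edit distances of overlapping substrings. Its cost depends only on how tightly the errors are clustered.
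- In Section 4 we apply the reduction to semi-repeat-free EFGs and obtain three bounds:
  - $O(m+k^2LH(L+H))$ time when $k<m/(15L)$;
  - $O(m+(N+m)kH(k+H))$ time on every read;
  - $O(mH^2)$ expected time on long reads with randomly placed errors.

  In the last bound $k$ grows linearly with $m$, and the admissible error rate depends only on the labels along the read's own path.
- In Section 5 we remove the dependence on height and topology. The results cover de Bruijn graphs and EFGs of any height.
- In Section 6 we show that some restriction is needed. For every $\varepsilon>0$ there is a constant $k$ for which repeat-free EFGs and Wheeler graphs conditionally admit no alignment algorithm with exponent $2-\varepsilon$, even an approximate one.

Thus, for small $k$, alignment to an indexed EFG takes near-linear time if either $L$ or $H$ is small, and is nearly quadratic if neither is restricted. These are two of the measures targeted by the construction algorithms of [18].

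Several ingredients are classical. That an alignment must pay one edit for each seed it misses is the basis of filtration and of the heuristics in [10, 11]. Synchronizing words come from symbolic dynamics [13], and we use doubling and diagonal transitions as in [12, 20]. The tendency of dynamic programming to forget its starting point was exploited empirically in [14]. Our identity gives a local, checkable condition under which the optimal cost has this property.

Section 7 discusses the results and their limitations.

## 2 Definitions

**Strings and model of computation.** We work in the word RAM model, over an alphabet $\Sigma$ of constant size $\sigma$. Integer intervals are written $[x..y]$, and logarithms are in base 2. The *read* is a non-empty string $Q$ of length $m$.

**Labeled graphs.** A labeled graph $G=(V,E,\ell)$ is a directed graph with labels $\ell\colon V\to\Sigma^+$. We let $N=\sum_v|\ell(v)|$, $L=\max_v|\ell(v)|$, and $|G|=N+|E|$. A string *occurs* if it is a substring of the concatenated labels of some walk. An *edge label* is a string $\ell(u)\ell(v)$ with $(u,v)\in E$.

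**Elastic founder graphs.** We need only the following properties of an EFG. Its nodes are partitioned into a sequence of *blocks*, every edge leads from a block to the next, and the labels within a block are distinct. The *height* $H$ is the maximum number of nodes in a block.

**Definition 1** ([6, 18]). An EFG is *semi-repeat-free* if every occurrence of a label $\ell(v)$ starts at the first letter of a node in the block of $v$. It is *repeat-free* if that node is always $v$.

**Alignments.** An *alignment* of a string $S$ is a script of substitutions, insertions, and deletions turning $S$ into a string that occurs, called its *target*. Its *cost* is the number of edits, and $\operatorname{dist}(S)$ is the minimum cost. Throughout, $k=\operatorname{dist}(Q)$; our algorithms are not given $k$. A *path of the alignment* is a walk spelling the target and using at least one letter of each of its nodes.

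We charge a substitution or deletion to the letter of $S$ that it affects. We charge an insertion to the next letter of $S$, or to the last letter if there is no next one. The edits charged to a substring of $S$ then form an alignment of that substring. An alignment is *clean* on a substring if it charges no edit to it.

**Basic tools.** The *standard algorithm* [15] computes the distances of all prefixes of $S$, and an optimal alignment of $S$, in $O(|S||G|)$ time on any labeled graph. An *exact index* decides in $O(|S|)$ time whether $S$ occurs. Every semi-repeat-free EFG has an exact index of $O(NH)$ words, constructible in polynomial time [18, Theorem 2]. Its edge labels have total length at most $2NH$, so their Aho–Corasick automaton [1] fits in the same space.

## 3 Localizing the alignment

In this section $G$ is an arbitrary labeled graph.

### 3.1 Synchronizing tiles

**Definition 2** (Tiling). A string $W$ is *synchronizing* if, whenever $UWV$ and $U'WV'$ occur, so does $UWV'$. A *tiling* of the read is a factorization $Q=Q_1\cdots Q_s$ into non-empty *tiles* such that $Q_1,\dots,Q_{s-1}$ are synchronizing.

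A string is synchronizing if all its occurrences use the same letter of the same node at some fixed offset. Every superstring of a synchronizing string is synchronizing, and so is every string that does not occur.

We write $(a,b]$ for the range of tiles $a+1,\dots,b$, and set
$$d(a,b)=\operatorname{dist}(Q_{a+1}\cdots Q_b),\qquad M(b)=d(0,b).$$
Our goal is $M(s)$. Splitting an alignment shows that $d(a,c)\ge d(a,b)+d(b,c)$ for $a\le b\le c$. Definition 2 lets us join alignments as well.

**Observation 1** (Exchange). Suppose that two alignments, of possibly different ranges, are both clean on tile $j<s$. Following one of them up to tile $j$ and the other one afterwards gives an alignment. The two alignments obtained in this way have the same total cost as the original two.

The next identity says that, when an overlap has few errors, everything to its left can be ignored in extending the alignment.

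**Lemma 1** (Overlap identity). *Let $0\le w<t\le z\le s$ and $t<s$. If*
$$M(t)-M(w)+d(w,z)<t-w,$$
*then*
$$M(z)=M(t)+d(w,z)-d(w,t).$$
*Moreover, any optimal alignments $A$ of $(0,t]$ and $Y$ of $(w,z]$ are both clean on some tile of $(w,t]$. Following $A$ up to that tile and $Y$ afterwards is optimal for $(0,z]$.*

*Proof.* Let $x=M(t)-M(w)$ and $y=d(w,z)$. Alignment $A$ has at least $M(w)$ edits on $(0,w]$, so it has at most $x$ on the overlap $(w,t]$. Since $x+y<t-w$, some tile of the overlap is clean in both $A$ and $Y$. Exchanging there gives alignments of $(0,z]$ and of $(w,t]$, so
$$M(z)+d(w,t)\le M(t)+y. \tag{1}$$

Now let $A'$ be optimal for $(0,z]$ and $Y'$ be optimal for $(w,t]$. By (1), $A'$ has at most $M(z)-M(w)\le x+y-d(w,t)$ edits on the overlap. Together, $A'$ and $Y'$ have at most $x+y$ edits there, so they also share a clean tile. Exchanging gives alignments of $(0,t]$ and of $(w,z]$, so
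$$M(t)+y\le M(z)+d(w,t).$$
Hence (1) is an equality, and both alignments produced by the first exchange are optimal. ∎

To know when Lemma 1 applies, we bound the growth of $M$ using an arbitrary *reference alignment* $X$ of $Q$. It appears only in the analysis and need not be optimal. Let $e(a,b)$ be the number of edits of $X$ on $(a,b]$, so that $d(a,b)\le e(a,b)$.

**Lemma 2.** *For $0\le w<t\le s$ there is $q\in[0..w]$ such that*
$$M(t)-M(w)\le 2e(q,t)-(w-q).$$

*Proof.* Let $A$ be optimal for $(0,w]$. Let $q$ be the last tile that is clean in both $A$ and $X$, with $q=0$ if there is none. Every tile of $(q,w]$ has an edit in $A$ or in $X$, so $A$ has at least $w-q-e(q,w)$ edits there.

Follow $A$ up to tile $q$ and $X$ on $(q,t]$. This aligns $(0,t]$ at cost at most
$$M(w)-\bigl(w-q-e(q,w)\bigr)+e(q,t).$$
The claim follows because $e(q,w)\le e(q,t)$. ∎

### 3.2 The algorithm

The algorithm accesses the graph through two kinds of queries. An *exact query* asks whether a string occurs. A *local query* on $(w,z]$ returns the capped distances
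$$\psi(j)=\min\{d(w,j),\,(j-w)/4\}\qquad\text{for } w<j\le z,$$
and also an optimal alignment $Y$ of $(w,z]$ if $\psi(z)<(z-w)/4$. Because of the cap, a local query only has to find alignments that are clean on most tiles.

Algorithm 1 keeps an optimal alignment $A$ of the first $t$ tiles. It doubles a window around $t$ until it can extend $A$ to the end of the window. An iteration of the outer loop is a *round*, and an iteration of the inner loop is a *trial* of *radius* $R$.

**Algorithm 1.** Optimal alignment of a tiled read.

```
t ← 0;  B[0] ← 0;  A ← empty alignment
while t < s:
    for R = 1, 2, 4, ...:
        w ← max(0, t−R);  z ← min(s, t+R)
        obtain ψ and Y for the window (w, z]
        if w = 0:
            if ψ(z) < z/4:
                B[j] ← ψ(j) for t < j ≤ z
                A ← Y;  t ← z;  break
            else if z = s:
                give up
        else if B[t] − B[w] < R/4 and ψ(z) < R/4:
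            B[j] ← B[t] + ψ(j) − ψ(t) for t < j ≤ z
            find a tile of (w, t] that is clean in both A and Y
            after that tile, replace A by Y
            t ← z;  break
return A
```

A window of radius 1 has at most two tiles, so its trial can succeed only if the window occurs exactly. These trials use an exact query. All other trials use a local query, and their windows have at least two tiles.

**Lemma 3.** *At the start of each round and at termination, $A$ is optimal for $(0,t]$ and $B[t]=M(t)$. For each $j\le t$, either $B[j]=M(j)$ or $j/4\le B[j]\le M(j)$. The algorithm gives up only if $k\ge s/4$.*

*Proof.* For trials with $w=0$, the claims follow from the definition of $\psi$.

Consider a successful trial with $w>0$, so that $t-w=R$. Since $\psi(z)<R/4\le(z-w)/4$, the value $\psi(z)$ equals $d(w,z)$. For every $j\in[t..z]$ we then have
$$d(w,j)\le d(w,z)<R/4\le (j-w)/4,$$
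so $\psi(j)=d(w,j)$. Also, $M(t)-M(w)\le B[t]-B[w]<R/4$. Lemma 1 therefore applies with right end $j$ and gives $B[j]=M(j)$. With right end $z$, it shows that the new $A$ is optimal. ∎

### 3.3 Error clusters

We now show that local queries are made only near the errors of $X$. The tiling has *resolution* $\lambda$ for $X$, where $\lambda$ is a positive integer, if every tile satisfies
$$|Q_j|\le\lambda\,(1+e(j-1,j)).$$

**Definition 3** (Clusters). An interval $I$ of read positions is *dense* if $X$ charges at least $|I|/(50\lambda)$ edits to it. A *cluster* is a maximal interval $Z$ covered by dense intervals. We write $k_Z$ for the number of edits charged to $Z$.

Clusters are disjoint. A minimal family of intervals with a given union covers each point at most twice, so
$$|Z|\le 100\lambda k_Z. \tag{2}$$

Call a non-empty range $(a,b]$ *heavy* if $e(a,b)\ge(b-a)/48$. A heavy range has at most $\lambda(b-a+e(a,b))\le49\lambda\,e(a,b)$ letters, so it lies within a cluster. By the same covering argument, the heavy ranges within a cluster $Z$ cover at most $96k_Z$ tiles.

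**Lemma 4.** *The window of a trial of radius $2R$ is contained in a heavy range of at least $R$ tiles.*

*Proof.* The preceding trial had radius $R$ and some window $(w,z]$, and it failed without giving up. We first find a range containing $(w,z]$ that has at least $R$ tiles and at least $1/16$ edits of $X$ per tile.

If $w=0$, then $z=t+R$ and $e(0,z)\ge z/4$, so we take $(0,z]$. Otherwise $w=t-R$, and one of the following cases holds.

1. $\psi(z)\ge R/4$. Then $e(w,z)\ge R/4\ge(z-w)/8$, and we take $(w,z]$.
2. $B[t]-B[w]\ge R/4$ and $B[w]\ne M(w)$. Then $B[w]\ge w/4$ by Lemma 3, so $e(0,t)\ge M(t)\ge t/4$. As $z\le2t$, we take $(0,z]$.
3. $M(t)-M(w)\ge R/4$. Lemma 2 gives $q\le w$ with $2e(q,t)\ge R/4+(w-q)\ge(t-q)/4$. As $z-q\le2(t-q)$, we take $(q,z]$.

Extend the chosen range by $R$ tiles on each side, stopping at the ends of the read. This at most triples its length, so the result is heavy. It contains the window of radius $2R$. ∎

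**Theorem 1.** *Given a tiling of $Q$, Algorithm 1 returns an optimal alignment or gives up, and it gives up only if $k\ge s/4$. Its exact queries have total length at most $2m$. Its remaining work, apart from answering queries, is linear in the total length of all queries.*

*Let $X$ be any alignment for which the tiling has resolution $\lambda$. Then every local query lies within a cluster of $X$, and the local queries within a cluster $Z$ have $O(k_Z)$ tiles in total. If the algorithm gives up, the whole read is a cluster and $X$ has cost at least $m/(5\lambda)$.*

*Proof.* Correctness is Lemma 3. A round makes one exact query, on tiles $t$ and $t+1$, and no two rounds have the same $t$. If $A$ is stored tile by tile, each update touches only the current window.

Consider a round whose last radius is $R\ge2$. Its windows are nested and have at most $4R$ tiles in total. By Lemma 4, they all lie in one heavy range, and hence in one cluster $Z$.

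Unless it is the final round, this round advances $t$ across $R$ tiles of that heavy range. Different rounds cross different tiles, so the last radii of such rounds within $Z$ sum to at most $96k_Z$. For the final round, Lemma 4 gives $R/2\le48k_Z$. This proves the bound on the number of tiles.

If the algorithm gives up, then $e(0,s)\ge s/4$. So $(0,s]$ is heavy, and $m\le\lambda(s+e(0,s))\le5\lambda\,e(0,s)$. ∎

### 3.4 Randomly placed errors

**Definition 4** (Noisy copy). Let $T$ be a string of length $m_0$ that occurs. Each position of $T$ is *hit* independently with probability at most $p$. An adversary sees all hits and makes at most one edit at each: it substitutes the letter, deletes it, or inserts a letter before it. The result $Q$ is a *$p$-noisy copy* of $T$.

For a noisy copy we have $m\le2m_0$, and we take as $X$ the alignment that undoes the edits.

**Lemma 5.** *For every $i\ge1$, the expected number of clusters with exactly $i$ edits is at most $pm_0(550\lambda p)^{i-1}$.*

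*Proof.* By (2), $X$ turns such a cluster into at most $|Z|+i\le101\lambda i$ consecutive letters of $T$. Its $i$ hits are among these letters and the one following them. So its first hit is followed by $i-1$ further hits within the next $101\lambda i$ positions.

Different clusters have different first hits. The expectation is therefore at most
$$m_0\,p\binom{101\lambda i}{i-1}p^{i-1}.$$
For $i\ge2$, use $\binom ab\le(2.72\,a/b)^b$ and $i/(i-1)\le2$. ∎

## 4 Aligning reads to semi-repeat-free EFGs

In this section $G$ is a semi-repeat-free EFG. Our index consists of $G$, its exact index, and the Aho–Corasick automaton of its edge labels. We have to tile the read, answer local queries, and handle the case where Algorithm 1 gives up.

### 4.1 Tiling the read

We recall a property proved by Equi et al. [6, Lemma 9].

**Lemma 6.** *Every occurrence of an edge label $\ell(u)\ell(v)$ starts at the first letter of $u$.*

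*Proof.* The occurrence starts at the first letter of a node $u'$ in the block of $u$. Within it, $\ell(v)$ starts at the first letter of a node in the next block. Hence $\ell(u')=\ell(u)$, and so $u'=u$. ∎

We tile $Q$ greedily. The next tile is the shortest prefix of the remaining read that contains an edge label, or the whole remainder if there is no such prefix. The automaton finds the tiles in $O(m)$ time.

If a tile ends with the edge label $\ell(u)\ell(v)$, we call $u$ its *pin*. By Lemma 6, such a tile is synchronizing, and any path of an alignment that is clean on the tile visits its pin. Only the last tile can lack a pin.

**Lemma 7.** *The greedy tiling has the following properties.*

1. *If all labels on a path of $X$ have length at most $\Lambda$, the tiling has resolution $3\Lambda$ for $X$.*
2. *If an alignment of $n$ consecutive tiles has cost $\kappa$, each of its paths visits at most $2(n+\kappa)+3$ blocks.*

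*Proof.* For part 1, take a tile with $i$ edits. Remove its last letter and all letters charged with an edit. This removes at most $i+1$ letters and leaves at most $i+1$ runs. Each run is copied into the target and contains no edge label. Any $3\Lambda-1$ consecutive letters of the path contain an edge label, so each run has at most $3\Lambda-2$ letters. The tile thus has fewer than $3\Lambda(i+1)$ letters.

For part 2, group the fully traversed nodes of the path into disjoint consecutive pairs. At most three nodes of the path are left over. At most $\kappa$ pairs contain an edit. The other pairs give disjoint occurrences of edge labels in the $n$ tiles. By the greedy rule, each such occurrence contains the last letter of a tile, so there are at most $n$ of them. ∎

### 4.2 Answering local queries

We first adapt the diagonal method of Landau and Vishkin [12] to a few blocks.

**Lemma 8.** *Consider a graph of $b$ blocks, height $O(H)$, and total label length $N'$. Given $S$ and $\kappa\ge1$, we can find all distances of prefixes of $S$ that are at most $\kappa$ in time*
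$$O\bigl(\kappa N'+bH(\kappa+H)|S|\bigr).$$
*In the same time we find an optimal alignment of $S$ if its cost is at most $\kappa$.*

*Proof.* For a node $v$, let $C_v[i,j]$ be the minimum edit distance between $S[1..j]$ and a possibly empty string spelled by a walk that ends after $i$ letters of $\ell(v)$. Column 0 is zero. Row 0 is the entrywise minimum of the last rows of the in-neighbors of $v$, or $C_v[0,j]=j$ if there are none. The other entries obey the usual edit distance recurrence.

Neighboring entries differ by at most one, and entries do not decrease along a diagonal. So we can use the diagonal method, activating each diagonal at the value of its boundary cell. It finds the furthest cell of value at most $c$ on every diagonal, for all $c\le\kappa$, with one longest common extension query per diagonal and value. Including preprocessing, this takes $O(\kappa(|S|+|\ell(v)|))$ time and yields the last row capped at $\kappa+1$.

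We process the blocks from left to right. Passing rows along the edges takes $O(bH^2|S|)$ time. A prefix $S[1..j]$ has distance at most $c$ exactly when some furthest cell for value $c$ lies in column $j$ or beyond. The stored furthest cells also support traceback. ∎

**Lemma 9.** *A local query on $n\ge2$ tiles with $\mu$ letters in total can be answered in $O(\mu nH(\min\{L,n\}+H))$ time.*

*Proof.* For each power of two $h<n$, we handle the prefixes consisting of $j$ tiles, where $h\le j\le\min\{2h,n\}$. The first $h$ tiles have pins. Let $\beta$ be a median of the block numbers of these pins.

Only alignments of cost less than $j/4\le h/2$ matter. Such an alignment is clean on more than half of the first $h$ tiles, so its path visits more than half of their pins. The blocks of a path form an interval, which must therefore contain $\beta$. By Lemma 7, the path visits at most $5h+3$ blocks.

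It is thus enough to search the $O(h)$ blocks within distance $5h+3$ of $\beta$. Distances in this subgraph are upper bounds on the true distances, and they are exact whenever the true distance is below the cap. On this subgraph, the standard algorithm takes $O(\mu hH(L+H))$ time.

For a bound without $L$, note that a relevant target has at most $2\mu$ letters and contains an edge label. From a label longer than $4\mu$, it can use only a prefix or a suffix of length at most $2\mu$. Replace each such node by two nodes: its first $2\mu$ letters with the incoming edges, and its last $2\mu$ letters with the outgoing edges. Now $N'=O(hH\mu)$, and Lemma 8 with $\kappa=h$ takes $O(\mu hH(h+H))$ time.

We use the method with the smaller bound and sum over $h$. ∎

### 4.3 Reads with few tiles

When Algorithm 1 gives up, the pins no longer locate the alignment. However, the optimal path then visits few blocks.

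**Lemma 10.** *If $k\ge s/4$, an optimal alignment can be computed in $O(NkH(k+H))$ time.*

*Proof.* We try thresholds $\kappa$, starting from $\lceil s/4\rceil$ and doubling, until we find an alignment of cost at most $\kappa$. If $\kappa>m/2$, we finish with the standard algorithm in $O(m|G|)=O(\kappa NH)$ time.

Otherwise, by Lemma 7, an alignment of cost at most $\kappa$ visits at most $b=10\kappa+3$ blocks. Its path lies in one of the groups of blocks $[ib+1..ib+2b]$ with $i\ge0$. Its target has at least $m/2$ letters, so only groups with at least this total label length matter. Each block is in at most two groups, so at most $4N/m$ groups qualify.

Applying Lemma 8 to all qualifying groups takes $O(N\kappa H(\kappa+H))$ time, and finds the optimum if $k\le\kappa$. The last threshold is less than $2k$, and the times form a geometric sum. ∎

### 4.4 The resulting bounds

**Theorem 2.** *A semi-repeat-free EFG can be indexed in polynomial time into $O(NH)$ words, so that a deterministic query returns an optimal alignment of any read within the following time bounds.*

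1. *Let $X$ be any alignment of cost less than $m/(15\Lambda)$ that has a path with labels of length at most $\Lambda$. The time is*
$$O\Bigl(m+\Lambda H\sum_Z k_Z^2\,(\min\{L,k_Z\}+H)\Bigr),$$
*where $Z$ ranges over the clusters of $X$ for $\lambda=3\Lambda$.*
2. *If $k<m/(15L)$, the time is $O(m+k^2LH(L+H))$.*
3. *On every read, the time is $O(m+(N+m)kH(k+H))$.*

*Proof.* We run Algorithm 1 on the greedy tiling, and apply Lemma 10 if it gives up. Tiling and exact queries take $O(m)$ time. By Theorem 1 and Lemma 9, the local queries within a cluster $Z$ take time
$$O\bigl(|Z|\,k_ZH(\min\{L,k_Z\}+H)\bigr). \tag{3}$$

Under the assumption of part 1, the algorithm does not give up, by Theorem 1 and Lemma 7. The bound follows from (2) and (3).

For the other parts, take $X$ optimal and $\Lambda=L$, so that $\sum_Zk_Z\le k$. Part 2 follows from part 1. For part 3, use $|Z|\le m$ in (3) and add the time of Lemma 10. ∎

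The alignment can also be located in the graph. By Lemma 6, the edge labels in its target identify all nodes of its path, except at most one at the start and two at the end. No edge label is a proper suffix of another, so the automaton lists them in $O(m)$ time.

**Theorem 3.** *Let $T$ be a string of length $m_0\ge32\Lambda\log N$ spelled by a path whose labels have length at most $\Lambda$. Let $Q$ be a $p$-noisy copy of $T$ with $p\le1/(3300\Lambda)$. The index of Theorem 2 returns an optimal alignment of $Q$ in $O(m_0H^2)$ expected time.*

*Proof.* With $\lambda=3\Lambda$ we have $550\lambda p\le1/2$. By (2), (3), and Lemma 5, the local queries take expected time
$$O\Bigl(\Lambda H^2\,pm_0\sum_{i\ge1}i^32^{-i}\Bigr)=O(m_0H^2).$$

Let $J$ be the number of hits. If Algorithm 1 gives up, then $m_0\le m+J\le16\Lambda J$. Hence $J\ge\rho$, where $\rho=m_0/(16\Lambda)\ge2\log N$. Since $\rho\ge6\,\mathbb E[J]$, the Chernoff bound gives $\Pr[J\ge i]\le2^{-i}$ for all $i\ge\rho$. As $k\le J$, Lemma 10 contributes expected time
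$$O\Bigl(NH^2\sum_{i\ge\rho}i^22^{-i}\Bigr)=O(NH^22^{-\rho/2})=O(H^2).$$
∎

The returned alignment is optimal over the entire graph, even when its target is not $T$. The algorithm knows neither $p$ nor $\Lambda$, and long labels elsewhere in the graph do not affect the bound.

## 5 Graphs of arbitrary height and topology

**Definition 5.** A labeled graph has *synchronization length* $\lambda$ if every string of length $\lambda$ is synchronizing.

A semi-repeat-free EFG has synchronization length $3L$, because every occurring string of that length contains an edge label.

In a de Bruijn graph of order $K$, the nodes are distinct $K$-mers, each labeled by its last letter, and edges join $K$-mers that overlap by $K-1$ letters. All walks spelling a given $K$-mer end at the same node, so the synchronization length is $K$. These graphs also have exact indexes [3, 7].

**Theorem 4.** *Let $G$ be a labeled graph of synchronization length $\lambda$, given with an exact index. An optimal alignment can be computed*

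1. *in $O(m+k\lambda|G|)$ time for every read;*
2. *in $O(m_0)$ expected time for a $p$-noisy copy of any occurring string of length $m_0$, if $p\le10^{-6}/(\sigma\lambda^2)$.*

*Proof.* Cut the read into tiles of length $\lambda$, the last possibly shorter. This tiling has resolution $\lambda$ for every alignment.

For part 1, answer local queries with the standard algorithm on the whole graph. By Theorem 1 with $X$ optimal, these queries have $O(k\lambda)$ letters in total. If Algorithm 1 gives up, then $m\le5\lambda k$, and we run the standard algorithm on the whole read.

For part 2, answer a local query separately for each required prefix. Try all scripts in order of increasing cost, and test their targets with the exact index until one occurs. If Algorithm 1 gives up, do the same for the whole read, which is then a cluster.

Within a cluster $Z$ with $i$ edits, each search ends at cost at most $i$. A script of cost at most $i$ is described by $i$ operations sorted by position, each of one of $2\sigma+1$ kinds including a null operation. By (2), the number of scripts is at most
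$$\binom{|Z|+i}{i}(3\sigma)^i\le(825\,\sigma\lambda)^i.$$
Each test takes $O(\lambda i)$ time, and Theorem 1 bounds the number of searches in $Z$ by $O(i)$. By Lemma 5, all searches together take expected time
$$O\Bigl(\sum_{i\ge1}pm_0(550\lambda p)^{i-1}\,\lambda i^2(825\,\sigma\lambda)^i\Bigr)
=O\Bigl(pm_0\sigma\lambda^2\sum_{i\ge1}i^22^{-i}\Bigr)=O(m_0).$$
∎

## 6 Indexability alone is not enough

For fixed $k$, Theorems 2 and 4 give near-linear time on EFGs when $H$ or $L$ is small. We now show that the two restrictions cannot both be dropped.

We use the low-dimensional form of OVH, which follows from the Strong Exponential Time Hypothesis [21]. It concerns the problem of deciding whether two sets $\mathcal A,\mathcal B$ of $n$ Boolean vectors contain an orthogonal pair. It states that for every $\delta>0$ there is $c$ such that the problem has no $O(n^{2-\delta})$-time algorithm in dimension $c\log n$.

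Let $\|G\|$ be the total length of the edge labels. A graph with single-letter labels is a *Wheeler graph* [7] if its nodes can be ordered so that:

- sources come first, and labels are nondecreasing;
- for edges $(x',x)$ and $(y',y)$ with $\ell(x)=\ell(y)$ and $x<y$, we have $x'\le y'$.

The reduction first builds an exact matching instance with a constant number of blocks, a setting studied by Angrick et al. [2]. It then makes every label unique at the price of a constant number of edits.

**Theorem 5.** *Assume low-dimensional OVH. For every $\varepsilon>0$ there are constants $k_0$ and $\gamma>0$ with the following property. No $O((\|G\|+m)^{2-\varepsilon})$-time algorithm distinguishes $\operatorname{dist}(Q)\le k_0$ from $\operatorname{dist}(Q)\ge m^\gamma$ on repeat-free EFGs over a fixed alphabet. The same holds for Wheeler graphs, with $|G|$ in place of $\|G\|$.*

*Proof.* Assume $\varepsilon<1$. Let $r=\lceil18/\varepsilon\rceil$, and take the constant $c$ given by OVH for $\delta=\varepsilon/2$. By duplicating vectors, assume that $n=\tau^r$ for an integer $\tau$. Split the coordinates into $g=O(1)$ non-empty consecutive groups of at most $\log\tau$ coordinates each.

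*The pattern.* Create a record for each address in $[0..\tau+1]^r$. The addresses in $[1..\tau]^r$ hold the records $\#b\#$ for $b\in\mathcal B$. The other addresses hold arbitrary records of the same form and length. Let $P$ consist of a letter $\vdash$, all records in lexicographic order of address, and a letter $\dashv$. Then $|P|=O(n\log n)$.

*The blocks.* The graph has the following $2r+g+4$ blocks, in order.

1. One node labeled $\vdash$.
2. For $j=1,\dots,r$, a block with a node for each $(i_1,\dots,i_j)\in[1..\tau]^j$. Its label concatenates the records whose address starts with $i_1,\dots,i_{j-1}$ and has $j$-th digit smaller than $i_j$. Edges lead from a tuple to its extensions.
3. One node labeled $\#$.
4. For each coordinate group, a block with a node $(a,x)$ for each $a\in\mathcal A$ and each bit string $x$ orthogonal to $a$ on that group. Its label is $x$. Edges join nodes of consecutive blocks that have the same $a$.
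5. One node labeled $\#$.
6. For $j=r,\dots,1$, a block as in item 2, with "larger" in place of "smaller". Edges lead from a tuple to the tuple obtained by dropping its last digit.
7. One node labeled $\dashv$.

Each of the four single nodes is joined to all nodes of its neighboring blocks. The digits $0$ and $\tau+1$ ensure that no label is empty.

A path through all blocks spells $\vdash$, the records before some address in $[1..\tau]^r$, a record whose vector is orthogonal to some $a\in\mathcal A$, the records after some address, and $\dashv$. Therefore some such path spells $P$ if and only if an orthogonal pair exists.

The labels have total length $O(n\tau\log n)$. All degrees are $O(\tau)$, except that the two nodes labeled $\#$ have degree $O(n\tau)$. So the edge labels have total length $O(n\tau^2\log n)$.

*Making the labels unique.* Let $f$ repeat every letter of a string $\tau$ times, and set $Q=f(P)$. Apply $f$ to every label. Then insert $r+2$ stars into the $\tau+1$ gaps around its first $\tau$ letters, and enclose the result in brackets.

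There are $\Omega(\tau^{r+2})$ placements of the stars and only $O(\tau^{r+1})$ nodes. For large $\tau$, we can thus give every node its own placement. The brackets force each occurrence of a label to coincide with a node label, so the resulting graph $G$ is repeat-free. Every edge lies on a path through all blocks. Padding the labels of such paths with gaps gives a multiple sequence alignment that induces $G$, so $G$ is an EFG.

We have $\|G\|+m=O(n\tau^3\log n)$, and the instance can be built in near-linear time in this size.

*Correctness.* Let $k_0=(r+4)(2r+g+4)$, the number of stars and brackets on a path through all blocks. If an orthogonal pair exists, inserting these letters shows that $\operatorname{dist}(Q)\le k_0$.

Conversely, let $D=\operatorname{dist}(Q)+k_0$ and suppose that $D<\tau/9$. Extend a path of an optimal alignment through all blocks, and let $P'$ be the string it spelled under the original labels. Removing stars and brackets from the target gives a substring of $f(P')$ within distance $D$ of $f(P)$.

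This substring contains at least $\tau-D$ copies of each of $\vdash$ and $\dashv$, so it omits at most $D$ letters at each end of $f(P')$. Hence $f(P)$ and $f(P')$ are within distance $3D$. Their lengths are multiples of $\tau$ and must therefore be equal.

Suppose that $P[i]\ne P'[i]$, and consider the $\tau$ copies of $P[i]$ in $f(P)$. At most $3D$ of them are edited. Each of the others is matched outside the $\tau$ positions corresponding to $P'[i]$, while being displaced by at most $3D$. There are at most $6D$ such letters. This gives $\tau\le9D$, a contradiction. So $P=P'$, and an orthogonal pair exists.

Without an orthogonal pair, we thus have $\operatorname{dist}(Q)\ge\tau/9-k_0$. For large $\tau$ this is at least $m^{\gamma}$, with $\gamma=1/(r+2)$. An algorithm as in the statement would solve the vector problem in time
$$O\bigl((n^{1+3/r}\log n)^{2-\varepsilon}\bigr)=O(n^{2-\varepsilon/2}),$$
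contradicting OVH.

*Wheeler graphs.* Expand $G$ into a graph with single-letter labels as follows. Keep one node for the closing bracket of each label $\ell(u)$, and give it the *key* $\ell(u)$. Attach to it the trie of the labels of the out-neighbors of $u$, identifying each leaf with the corresponding closing-bracket node. The trie node for a non-empty proper prefix $W$ gets the key $\ell(u)W$. Attach the label of the first block in the same way to a new source, whose label and key are a new smallest letter.

This graph has size $O(\|G\|)$ and spells the same strings over the old alphabet. The new letter does not occur in $Q$, so $\operatorname{dist}(Q)$ is unchanged.

Because of the brackets, no key is a suffix of another. For every edge $(x',x)$, the key of $x$ without its last letter is a suffix of the key of $x'$. Sort the nodes by reversed key. If $x<y$ have the same label, the mismatch that orders their keys also orders the keys of their in-neighbors. This is therefore a Wheeler order. ∎

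## 7 Discussion

We showed that the semi-repeat-free property supports optimal alignment as well as exact matching, within the space bound of [18]. For reads with few errors relative to the label lengths, the query time does not depend on the length of the graph (Theorem 2). With randomly placed errors and bounded height, it is linear in the read length (Theorem 3). The underlying reduction needs only that the read can be cut into synchronizing strings (Theorem 1), which also gives the bounds for de Bruijn graphs (Theorem 4). Without restrictions on label length or height, constantly many edits restore the quadratic barrier (Theorem 5).

For a single string, the algorithm of Landau and Vishkin takes $O(Nk)$ time, whereas our bound for arbitrary reads is quadratic in $k$. This leaves the following question.

**Problem 1.** Can a read at distance $k\ge1$ be aligned to a semi-repeat-free EFG of constant height in $O((N+m)k)$ time, with no restriction on the label lengths?

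The results also have limitations.

- The admissible error rate is inversely proportional to the label length, because most tiles must survive intact. We have not optimized the constants, and those proved here are far below practical error rates. Rates independent of the label length seem to need labels that remain unique under approximate matching.
- We use unit edit costs. With affine gap costs, splitting an alignment can increase its cost, so Lemma 1 would have to be adapted.
- An optimal alignment may recombine the input sequences freely. Restricting it to a given set of paths, as in the path listing problem of [18], invalidates the exchange of Observation 1.
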